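\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\JL}{\mathrm{JL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\tdt}{\times\dots\times}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Symplectic periods of discrete series]
{Symplectic periods of discrete series of quaternionic $\GL_n(D)$:
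a proof by Mackey theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be the quaternion division algebra over a $p$-adic field.
Prasad conjectured, and it is now known, that the discrete series
representations of $\GL_n(D)$ with a non-zero $\Sp_n(D)$-invariant linear form
are the cuspidal ones whose Jacquet--Langlands transfer is not cuspidal.
The existing proof that these conditions are necessary goes through
automorphic forms twice. We give a short local proof of the whole statement,
for every $p$, by counting the invariant forms on a few induced
representations in two ways.
\end{abstract}

\maketitle

\noindent 2010 Mathematics Subject Classification: 22E50, 11F70

\noindent Keywords and Phrases: Discrete series, Geometric lemma,
Jacquet--Langlands correspondence, Symplectic periods

\section{Introduction}

\subsection{}

Let $F$ be a finite extension of $\QQ_p$ and $D$ the quaternion division
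algebra over $F$. For $n\geq1$, let $\Sp_n(D)\subseteq\GL_n(D)$ be the
isometry group of a non-degenerate Hermitian form on $D^n$.
A \emph{(symplectic) period} of a representation of $\GL_n(D)$ is an
$\Sp_n(D)$-invariant linear form on it, and the representation is
\emph{distinguished} if it has a non-zero period.
For the split pair $(\GL_{2n}(F),\Sp_{2n}(F))$, Heumos and Rallis \cite{HR}
showed that generic representations are never distinguished, which rules out
the discrete series. Over $D$, distinguished cuspidal representations do
exist, and Prasad predicted the following answer
(\cite{Verma} Conjecture 7.1, \cite{MSSS} Conjecture 1.1).
We write $\JL$ for the Jacquet--Langlands transfer to $\GL_{2n}(F)$;
the notation $\St_m$ is recalled in \S\ref{DS}.

\begin{conj}
\label{CONJ}
A discrete series representation $\pi$ of $\GL_n(D)$ is distinguished
precisely when $\pi$ is cuspidal and $\JL(\pi)=\St_2(\tau)$ with $\tau$ a
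cuspidal representation of $\GL_n(F)$. Such a $\pi$ exists for odd $n$,
and only for odd $n$.
\end{conj}

\subsection{}

The purpose of this article is to give a short proof of the following results.

\begin{theo}
\label{THM1}
A cuspidal representation $\rho$ of $\GL_n(D)$ is distinguished if and only if
$\JL(\rho)$ is not cuspidal.
\end{theo}

\begin{theo}
\label{THM2}
No non-cuspidal discrete series representation of $\GL_n(D)$ is distinguished.
\end{theo}

\begin{coro}
\label{COR}
Conjecture \ref{CONJ} is true for every finite extension $F$ of $\QQ_p$.
\end{coro}

\subsection{}

These statements are not new. Matringe, S\'echerre, Stevens and Suzuki
\cite{MSSS} proved the corollary for odd $p$, and Matringe \cite{Mat} removed
the restriction on $p$. There are three implications, which have so far been
treated by different methods.
\begin{itemize}
\item
The ``if'' part of Theorem \ref{THM1} is obtained in \cite{MSSS} from the
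theory of types. A very short proof by Mackey theory is given in \cite{Mat}.
We reproduce it as Proposition \ref{rtwo}.
\item
The ``only if'' part is \cite{Verma} Theorem 1.2, reproved in \cite{MSSS}.
One realises $\rho$ as a component of an automorphic representation with a
non-zero period, and applies the global Jacquet--Langlands correspondence.
\item
Theorem \ref{THM2} is proved in \cite{MSSS}, after the case $n=2$ in
\cite{Verma} and the case of Steinberg representations in \cite{ShV}.
The proof uses meromorphic families of local and global intertwining periods.
Their functional equation is expressed in terms of Rankin--Selberg
$\gamma$-factors by means of a second globalisation.
\end{itemize}
Our contribution is a local proof of the last two implications, which takes
about a page once the geometric lemma has been written down.
It uses no automorphic forms, local factors or meromorphic continuation.

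\subsection{}

Let us describe the argument. Write $d(\pi)$ for the dimension of the space of
periods of $\pi$. Let $\rho$ be cuspidal, and put $\rho_a=\rho\nu^a$, where
$\nu=|\Nrd|_F$. Let $r\in\{1,2\}$ be such that $\rho_0\times\rho_r$ is
reducible. Then $\JL(\rho)$ is cuspidal exactly when $r=1$.
Suppose that $\rho$ is distinguished. The main step is the inequality
\begin{equation}
\label{KEY}
d(\St_m(\rho))+1\leq d(\rho_1\times\rho_0),\qquad m\geq2.
\end{equation}
To prove it, we take a product which has a twist of $\St_m(\rho)$ as a
quotient, and append one more factor:
\[
\bigl(\rho_1\times\rho_{1+r}\tdt\rho_{1+(m-1)r}\bigr)\times\rho_0 .
\]
Each period of $\St_m(\rho)$ gives a period of this representation, coming from
the open orbit. The closed orbit gives a further one, which pairs $\rho_1$ with
$\rho_0$. On the other hand, $\rho_0$ commutes with all the factors after
$\rho_1$. Moving it next to $\rho_1$ shows that the space of all periods has
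dimension $d(\rho_1\times\rho_0)$.

If $r=2$, then $d(\rho_1\times\rho_0)=1$, so $\St_m(\rho)$ is not
distinguished. If $r=1$, a look at $\rho_0\times\rho_1\times\rho_0$ gives
$d(\St_2(\rho))=d(\rho_1\times\rho_0)=1$, which \eqref{KEY} forbids.
Thus the same inequality yields both implications.

\subsection{}

The tools are standard. The orbit computation of Section \ref{GEO} is a case of
the geometric lemma of \cite{BZ} and \cite{Offen}, made explicit for our pair
in \cite{ShV} \S3. We include its proof.
Extending a period from the open orbit by the vanishing of an $\Ext^1$ is a
device of Prasad \cite{Prasad}, applied to $\GL_2(D)$ in \cite{Verma} \S4.
Permuting commuting factors before applying the geometric lemma is done in
\cite{MOS} for the split pair, and is the idea of the proof in \cite{Mat},
where it is traced back to work of Verma and Sharma--Verma.
Closed orbit periods on products of two discrete series appear, for $r=2$,
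in \cite{Verma2}. The choice of the extra factor $\rho_0$ was suggested by the
crossing relation for $R$-matrices, which plays no part in the proof.
To our knowledge, the inequality \eqref{KEY} and its two applications are new.

\subsection{}

Apart from general facts on smooth representations and Hermitian forms,
we quote only the results listed in \S\ref{PER} and \S\ref{DS}.
These are the Gelfand--Kazhdan type theorems of Raghuram and Verma, and the
classification of the discrete series together with its relation to $\JL$.
The characteristic of $F$ is discussed in Remark \ref{charp}.

\section{Preliminaries on groups and representations}

\subsection{}

For $n\geq0$, put $G_n=\GL_n(D)$. It acts on the right $D$-vector space $D^n$,
which we equip with the Hermitian form $\sum_i\overline{x}_iy_{n+1-i}$.
Let $g^*$ be the adjoint of a matrix $g$, and put $\sigma(g)=(g^*)^{-1}$ for
$g\in G_n$. The group of fixed points of $\sigma$ is $H_n=\Sp_n(D)$.
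The character $\nu=|\Nrd|_F$ satisfies $\nu\circ\sigma=\nu^{-1}$ and is trivial
on $H_n$. On the centre $F^\times$ of $G_n$, one has $\sigma(z)=z^{-1}$.

A non-degenerate Hermitian form over $D$ can be diagonalised with entries in
$F^\times$, and $\Nrd(D^\times)=F^\times$. Such a form is therefore determined
up to isometry by its dimension.

\subsection{}
\label{PER}

Representations are smooth and complex. Cuspidal and discrete series
representations are irreducible, and need not be unitary.
We write $\times$ for normalised parabolic induction, and $R_{k,l}$ for the
normalised Jacquet functor from $G_{k+l}$ to $G_k\times G_l$, both along block
upper triangular subgroups. For a representation $\pi$ of $G_n$, put
\[
d(\pi)=\dim\Hom_{H_n}(\pi,\CC).
\]
Twisting $\pi$ by a power of $\nu$ does not change $d(\pi)$.
The following two facts hold for every irreducible representation $\pi$ of
$G_n$. We need them only for cuspidal $\pi$.
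\begin{itemize}
\item[(P1)]
The representation $\pi\circ\sigma$ is isomorphic to the contragredient
$\pi^\vee$ (\cite{Raghuram}; see \cite{Verma} \S3).
\item[(P2)]
One has $d(\pi)\leq1$ (\cite{Verma} Theorem 1.1).
\end{itemize}

\subsection{}
\label{DS}

\emph{From now on, $\rho$ is a cuspidal representation of $G_t$ for some
$t\geq1$, and $\rho_a=\rho\nu^a$ for $a\in\ZZ$.}
By \cite{DKV} and \cite{Tadic} \S\S2--3, there is an integer
$r=r(\rho)\in\{1,2\}$ with the following properties.
\begin{itemize}
\item[(D1)]
If $\rho'$ is cuspidal and not isomorphic to $\rho_{\pm r}$, then
$\rho\times\rho'$ is irreducible and isomorphic to $\rho'\times\rho$.
\item[(D2)]
Let $m\geq1$, $a\in\ZZ$ and $b=a+(m-1)r$. The product
$\rho_a\times\rho_{a+r}\tdt\rho_b$ has a unique irreducible quotient
$\Delta[a,b]$. If $m\geq2$, then
\[
R_{t,(m-1)t}(\Delta[a,b])\simeq\rho_b\otimes\Delta[a,b-r].
\]
Put $\St_m(\rho)=\Delta[a,b]\nu^{-(a+b)/2}$. As $\rho$ and $m$ vary, these are
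all the discrete series representations of the groups $G_n$.
\item[(D3)]
The product $\Delta[0,r]\times\rho_0$ is irreducible and isomorphic to
$\rho_0\times\Delta[0,r]$. (The two segments are nested, hence not linked.)
\item[(D4)]
One has $\JL(\rho)=\St_r(\tau)$ for a cuspidal representation $\tau$ of
$\GL_{2t/r}(F)$, where $\St_r(\tau)$ is defined as in (D2) with step $1$.
In particular, $\JL(\rho)$ is cuspidal if and only if $r=1$.
\end{itemize}
The parity condition in Conjecture \ref{CONJ} comes from one more property of
$\JL$, also in \cite{DKV}.
\begin{itemize}
\item[(D5)]
For a cuspidal representation $\tau$ of $\GL_n(F)$, the discrete series
representation of $G_n$ with transfer $\St_2(\tau)$ is cuspidal if and only if
$n$ is odd.
\end{itemize}

\subsection{}
\label{begin}

Let $\Cc$ be the class of all subquotients, irreducible or not, of products
$\rho_{a_1}\tdt\rho_{a_j}$ with $j\geq1$. Let $\pi$ be a subquotient of such a
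product. We say that $\pi$ \emph{begins with} $a$ if $R_{t,(j-1)t}(\pi)$ has an
irreducible subquotient of the form $\rho_a\otimes\pi'$.
We say that it \emph{ends with} $a$ if $R_{(j-1)t,t}(\pi)$ has one of the form
$\pi'\otimes\rho_a$. By \cite{BZ} 2.12 and the exactness of Jacquet functors,
all irreducible subquotients of these two modules are of the stated form,
with $a\in\{a_1,\dots,a_j\}$.

\section{Periods of induced representations}
\label{GEO}

In this section, $\pi_1$ and $\pi_2$ are representations of $G_k$ and $G_l$,
with $k,l\geq1$. We put $n=k+l$ and $H=H_n$. All $\Ext$ groups are taken in
categories of smooth representations.

\subsection{}

For $0\leq i\leq\min(k,l)$, consider the subgroup
\[
L_i=\{(g,h',h'',\sigma(g))\mid g\in G_i,\ h'\in H_{k-i},\ h''\in H_{l-i}\}
\]
of $G_i\times G_{k-i}\times G_{l-i}\times G_i$, and its character
$\chi_i:(g,h',h'',\sigma(g))\mapsto\nu(g)$.

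\begin{lemm}
\label{mackey}
There are an $H$-stable filtration
\[
0=V_{-1}\subseteq V_0\subseteq\dots\subseteq V_{\min(k,l)}=\pi_1\times\pi_2
\]
and isomorphisms
\begin{equation}
\label{ext}
\Ext^j_H(V_i/V_{i-1},\CC)\simeq
\Ext^j_{L_i}\bigl(R_{i,k-i}(\pi_1)\otimes R_{l-i,i}(\pi_2),\chi_i\bigr),
\qquad j\geq0,
\end{equation}
all of them functorial in $\pi_1$ and $\pi_2$.
\end{lemm}

\begin{proof}
The space $\pi_1\times\pi_2$ consists of the sections of an equivariant sheaf
on the Grassmannian of $k$-dimensional subspaces $W\subseteq D^n$.
By Witt's theorem, the $H$-orbit of $W$ is determined by the dimension $i$ of
$X=W\cap W^\perp$, which takes the values $0,\dots,\min(k,l)$.
Let $V_i$ be the space of sections supported in the open set where this
dimension is at most $i$.

Fix a $W$ with $\dim X=i$. Let $P$ be its stabiliser in $G_n$, and put
$S=P\cap H$. Then $V_i/V_{i-1}$ is the unnormalised compact induction from $S$
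to $H$ of $\xi=(\pi_1\otimes\pi_2)\delta_P^{1/2}$, where $\delta$ denotes a
modulus character. Write
\[
D^n=X\oplus W'\oplus W''\oplus X',\qquad
W=X\oplus W',\qquad W^\perp=X\oplus W'',
\]
with $X'$ totally isotropic and orthogonal to $W'\oplus W''$.
In a suitable basis adapted to this decomposition, $P$ is standard and
$S=L_i\ltimes N$, where $N$ is the unipotent radical of the stabiliser of $X$
in $H$. We have
\begin{equation}
\label{shapiro}
\Ext^j_H(V_i/V_{i-1},\CC)\simeq\Ext^j_S(\xi,\delta_S)
\simeq\Ext^j_{L_i}(\xi_N,\delta_S).
\end{equation}
The first isomorphism is Shapiro's lemma. For $j=0$ it is Frobenius
reciprocity, and it extends to all $j$ because compact induction is exact and
takes the projective generator $C_c^\infty(S)$ to $C_c^\infty(H)$.
The second holds because the functor of $N$-coinvariants is exact and left
adjoint to inflation, which is also exact.

The group $N$ is an extension of $\Hom_D(W',X)\oplus\Hom_D(W'',X)$ by the space
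of $i\times i$ matrices $z$ with $z^*=-z$, which has dimension $i(2i+1)$ over
$F$. An element of $N$ above $(u',u'')$ acts on $W$ by $1+u'$, and on
$D^n/W\simeq W''\oplus X'$ by $1$ minus the adjoint of $u''$.
Let $Q\subseteq P$ be the standard parabolic subgroup of type $(i,k-i,l-i,i)$.
We see that $N$ and the unipotent radical of $Q$ have the same image in
$G_k\times G_l$. Hence
\[
\xi_N=\bigl(R_{i,k-i}(\pi_1)\otimes R_{l-i,i}(\pi_2)\bigr)\delta_Q^{1/2}.
\]
Finally, $g\in G_i$ acts on $D^i$ with modulus $\nu(g)^2$, and on the matrices
$z$ with modulus $\nu(g)^{2i+1}$. (Both moduli are powers of $\nu$, so it is
enough to check this for $g\in F^\times$.) At $(g,h',h'',\sigma(g))$,
we therefore have
\[
\delta_S=\nu(g)^{2(n-2i)+2i+1},\qquad \delta_Q^{1/2}=\nu(g)^{2(n-i)}.
\]
Thus $\delta_S\delta_Q^{-1/2}=\chi_i$ on $L_i$, and \eqref{shapiro} gives
\eqref{ext}.
\end{proof}

\subsection{}

Take $i=j=0$ in the lemma. Restriction of periods to $V_0$, that is, to the
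open orbit, becomes a map
\[
\res:\Hom_H(\pi_1\times\pi_2,\CC)\to
\Hom_{H_k\times H_l}(\pi_1\otimes\pi_2,\CC)
\]
which is functorial in $\pi_1$ and $\pi_2$. We call a period \emph{singular} if
it lies in the kernel of $\res$. For a product of more than two factors,
this notion depends on a bracketing, which we will always indicate.

\begin{prop}
\label{rules}
Suppose that $\pi_1,\pi_2\in\Cc$, and that one of them is cuspidal.
\begin{enumerate}
\item
Suppose there is no integer $c$ such that $\pi_1$ begins with $c+1$ and $\pi_2$
ends with $c$. Then $\res$ is bijective. In particular,
$d(\pi_1\times\pi_2)=d(\pi_1)d(\pi_2)$.
\item
Suppose that $\pi_2=\rho_0$, and that $R_{t,k-t}(\pi_1)$ has a quotient
$\rho_1\otimes\pi'$ with $\pi'$ distinguished.
Then $\pi_1\times\rho_0$ has a non-zero singular period.
\end{enumerate}
\end{prop}

In (2), we allow $\pi'$ to be the trivial representation of the trivial group
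$G_0$.

\begin{proof}
We have $\min(k,l)=t$. For $0<i<t$, one of the Jacquet modules in \eqref{ext}
is zero by cuspidality.

For (1), consider $i=t$. The representation
$R_{t,k-t}(\pi_1)\otimes R_{l-t,t}(\pi_2)$ has a finite filtration with
quotients of the form $\rho_b\otimes\pi'\otimes\pi''\otimes\rho_c$, where
$\pi_1$ begins with $b$ and $\pi_2$ ends with $c$.
For $z\in F^\times$, the central element $(z,1,1,z^{-1})$ of $L_t$ acts on such
a quotient by $\nu(z)^{b-c}$, and on $\chi_t$ by $\nu(z)$.
Since $b-c\neq1$, the groups \eqref{ext} vanish for all $j$.
Thus $\Hom_H(V_t/V_0,\CC)$ and $\Ext^1_H(V_t/V_0,\CC)$ are both zero,
and $\res$ is bijective.

For (2), property (P1) gives a non-zero $G_t$-map
$\rho_1\otimes(\rho_0\circ\sigma)\to\nu$. Its tensor product with a non-zero
period of $\pi'$ gives a non-zero element of \eqref{ext} for $i=t$ and $j=0$.
This is a non-zero period of $V_t$ which vanishes on $V_{t-1}$,
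hence on $V_0$.
\end{proof}

By \S\ref{begin}, part (1) applies whenever the last exponent of a product is
the largest one:
\begin{equation}
\label{append}
d(\rho_{a_1}\tdt\rho_{a_j}\times\rho_a)=d(\rho_{a_1}\tdt\rho_{a_j})\,d(\rho)
\qquad\text{if } a\geq a_1,\dots,a_j.
\end{equation}
By induction, we get
\begin{equation}
\label{increasing}
d(\rho_{a_1}\tdt\rho_{a_j})=d(\rho)^j
\qquad\text{if } a_1\leq\dots\leq a_j.
\end{equation}

\section{A bound for the periods of discrete series representations}

\begin{prop}
\label{bound}
If $\rho$ is distinguished and $m\geq2$, then
\[
d(\St_m(\rho))+1\leq d(\rho_1\times\rho_0).
\]
\end{prop}

\begin{proof}
By (P2), we have $d(\rho)=1$. Put $b=1+(m-1)r$ and
\[
I=\rho_{1+r}\times\rho_{1+2r}\tdt\rho_b,\qquad
\Pi=(\rho_1\times I)\times\rho_0 .
\]
All the exponents in $I$ are greater than $r$. So (D1) gives
$\Pi\simeq\rho_1\times\rho_0\times I$, and repeated use of \eqref{append} gives
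\[
d(\Pi)=d(\rho_1\times\rho_0).
\]

Next, $\Delta[1,b]$ is a quotient of $\rho_1\times I$. By (D2) it begins only
with $b$, and $b\neq1$. By Proposition \ref{rules}(1), the periods of
$\Delta[1,b]\times\rho_0$ form a space of dimension $d(\St_m(\rho))$, on which
$\res$ is injective. Pull them back to $\Pi$. Since $\res$ is functorial and
$(\rho_1\times I)\otimes\rho_0\to\Delta[1,b]\otimes\rho_0$ is onto,
we obtain a space of periods of $\Pi$, of dimension $d(\St_m(\rho))$,
which contains no non-zero singular period.

However, $\Pi$ does have a non-zero singular period, by Proposition
\ref{rules}(2). Indeed, evaluation at the identity maps
$R_{t,(m-1)t}(\rho_1\times I)$ onto $\rho_1\otimes I$, and $I$ is distinguished
by \eqref{increasing}. Hence $d(\Pi)\geq d(\St_m(\rho))+1$.
\end{proof}

\section{Proof of Theorem \ref{THM1}}

By (D4), we have to show that $\rho$ is distinguished if $r=2$, and is not
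distinguished if $r=1$.

\subsection{}

The first case is Matringe's argument (\cite{Mat} Theorem 1.3).

\begin{prop}
\label{rtwo}
If $r=2$, then $d(\rho)=d(\rho_1\times\rho_0)=1$.
\end{prop}

\begin{proof}
Proposition \ref{rules}(2), then (D1), \eqref{increasing} and (P2) give
\[
1\leq d(\rho_1\times\rho_0)=d(\rho_0\times\rho_1)=d(\rho)^2\leq1.\qedhere
\]
\end{proof}

\subsection{}

We turn to the second case.

\begin{prop}
\label{rone}
If $r=1$, then $\rho$ is not distinguished.
\end{prop}

\begin{proof}
Suppose that it is, so that $d(\rho)=1$. Put $\Delta=\Delta[0,1]$, a twist of
$\St_2(\rho)$, and define $Z$ by the exact sequence
\[
0\to Z\to\rho_0\times\rho_1\to\Delta\to0 .
\]
The composition factors of $R_{t,t}(\rho_0\times\rho_1)$ are
$\rho_0\otimes\rho_1$ and $\rho_1\otimes\rho_0$. By (D2), we therefore have
\[
R_{t,t}(\Delta)=\rho_1\otimes\rho_0,\qquad R_{t,t}(Z)=\rho_0\otimes\rho_1 .
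\]

Proposition \ref{rules}(2), with $\pi'=\rho_0$, shows that $\Delta\times\rho_0$
is distinguished. As $\Delta$ does not end with $-1$, Proposition
\ref{rules}(1) applies to $\rho_0\times\Delta$. With (D3) and
\eqref{increasing}, this gives
\begin{equation}
\label{chain}
1\leq d(\Delta\times\rho_0)=d(\rho_0\times\Delta)=d(\Delta)
\leq d(\rho_0\times\rho_1)=1 .
\end{equation}
All these numbers are thus equal to $1$. In particular, every period of
$\rho_0\times\rho_1$ comes from $\Delta$, so it vanishes on $Z$.

Now let $\lambda$ be a period of $(\rho_0\times\rho_1)\times\rho_0$.
By what we have just seen, $\res(\lambda)$ vanishes on $Z\otimes\rho_0$.
By functoriality, the restriction of $\lambda$ to $Z\times\rho_0$ is singular.
Since $Z$ does not begin with $1$, this restriction is zero by Proposition
\ref{rules}(1). So $\lambda$ factors through $\Delta\times\rho_0$, and
\[
d(\rho_0\times\rho_1\times\rho_0)=d(\Delta\times\rho_0)=1 .
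\]

Finally, bracket the same product as $\rho_0\times(\rho_1\times\rho_0)$.
Since $\rho_1\times\rho_0$ does not end with $-1$, Proposition \ref{rules}(1)
gives $d(\rho_1\times\rho_0)=1$. But $d(\St_2(\rho))=1$ by \eqref{chain},
so Proposition \ref{bound} gives $d(\rho_1\times\rho_0)\geq2$.
This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{THM2} and conclusion}

\subsection{}

Suppose that $\St_m(\rho)$ is distinguished. One of its twists by a power of
$\nu$ is a quotient of $\rho_0\times\rho_r\tdt\rho_{(m-1)r}$, so $\rho$ is
distinguished by \eqref{increasing}. Then $r=2$ by Proposition \ref{rone}, and
$d(\rho_1\times\rho_0)=1$ by Proposition \ref{rtwo}. If $m$ were at least $2$,
Proposition \ref{bound} would give $d(\St_m(\rho))=0$. Hence $m=1$,
which proves Theorem \ref{THM2}.

\subsection{}

The first assertion of Conjecture \ref{CONJ} follows from Theorems \ref{THM1}
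and \ref{THM2} together with (D4). The second then follows from (D5), because
$\GL_n(F)$ has cuspidal representations for every $n$.
This proves Corollary \ref{COR}.

\begin{rema}
\label{charp}
Let $F$ now be a local field of odd characteristic. Lemma \ref{mackey} is
unchanged, and (D1)--(D5) remain true (\cite{Badulescu,BHLS}).
So the whole proof applies as soon as (P1) and (P2) hold for cuspidal
representations. We have quoted these only in characteristic $0$.

The ``if'' part of Theorem \ref{THM1} needs neither of them.
Suppose that $r=2$, and put $\rho'=(\rho\circ\sigma)^\vee$, which has the same
central character as $\rho$. By Lemma \ref{mackey} with $i=t$, the
representation $\rho'\nu\times\rho$ is distinguished.
Central characters show that $\rho'\nu\not\simeq\rho_{\pm2}$, so
$\rho\times\rho'\nu$ is distinguished as well, by (D1).
For this last product, \eqref{ext} vanishes for $0<i<t$ by cuspidality,
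and for $i=t$ because $(z,1,1,z^{-1})$ acts by $\nu(z)^{-1}$.
Hence $\Hom_{H_t\times H_t}(\rho\otimes\rho'\nu,\CC)\neq0$, and $\rho$ is
distinguished. As in \cite{Mat}, this recovers \cite{MSSS} Theorem 1.2 in
positive characteristic too, without its hypothesis on the transfer of
distinguished cuspidal representations.
\end{rema}

\end{document}
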